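\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\varnothing}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\res}{\mathord{\downarrow}}
\newcommand{\avg}{\overline{\chi}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ev}{ev}
\newcommand{\proofpart}[1]{\par\smallskip\noindent\emph{#1}\par\nobreak}

\title[Proportional and dependent characters on $l'$-classes]{Proportional and linearly dependent characters of alternating and symmetric groups and their double covers on $l'$-classes}
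\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two irreducible characters of the alternating group, or two irreducible spin characters of the symmetric or alternating group, are equal or proportional on the elements of order prime to $3$. This settles the case left open by McDowell, and completes the classification of repeated rows in the decomposition matrices of these groups in odd characteristic. For the alternating group the known examples are the only ones. For spin characters the answer is given by triples of staircase partitions. We also strengthen the known results for larger primes $p$: once the evident repetitions are deleted, any $(p-1)/2$ rows of the $p$-modular decomposition matrix are linearly independent, as are any $p-1$ rows for the symmetric group. These bounds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

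Which linear relations between irreducible characters appear when we discard the elements of order divisible by an integer $l$? The conjugacy classes that remain are called \emph{$l'$-classes}. For $l$ prime, this is to ask for the linear relations between the rows of the $l$-modular decomposition matrix.

The simplest relation is an equality of two characters. Wildon \cite{Wil} proved that there is none for the symmetric group $S_n$ when $l>2$. McDowell \cite[Theorems~1.1--1.3]{McD} treated the characters of the alternating group $A_n$ and the spin characters of the double covers $\tS_n$ and $\tA_n$, and showed that for $l\ne3$ only conjugate or associate pairs can agree on $l'$-classes. For $l=3$ he found two further families for $A_n$, reported a search by Wildon showing that there are no more for $n\le33$, and listed spin examples for $n\le14$. Fayers and McDowell \cite{FM} later classified the proportional pairs of $p$-modular reductions for $\tS_n$ for all primes $p\ne3$, and observed that unequal proportional pairs occur when $p=3$.

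Here we solve the case $l=3$ for all three groups, for proportionality as well as equality. We also show that, for odd primes, the results of Wildon and McDowell are the two-character cases of a sharp theorem on linear independence.

\subsection{Main theorems}

The labelling of characters is recalled in \S\ref{sec:background}; throughout, $n\ge2$. Two irreducible characters of $A_n$, or two irreducible spin characters of $\tS_n$ or $\tA_n$, which share a label $\la$ differ on just one cycle type. For $A_n$ it consists of the principal hook lengths of $\la$, and for the double covers it is $\la$ itself. We call the two characters \emph{$l$-twins} if this cycle type has a part divisible by $l$. Twins evidently agree on $l'$-classes.

\begin{theorem}\label{thm:A}
For distinct irreducible characters $\chi$ and $\psi$ of $A_n$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\chi$ and $\psi$ are proportional on $3'$-classes;
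\item $\chi$ and $\psi$ agree on $3'$-classes;
\item either $\chi$ and $\psi$ are $3$-twins, or there is a self-conjugate partition $\nu$ of $n-3$, having at most one hook of length $3$, such that each of $\chi$ and $\psi$ is labelled by a partition obtained by adding a rim $3$-hook to $\nu$.
\end{enumerate}
\end{theorem}

That (iii) implies (ii) is \cite[Theorem~6.1]{McD}; the new content is that nothing else occurs.

Spin characters behave quite differently. For $a\ge0$ let $\delta_a=(a,a-1,\dots,1)$ be the \emph{staircase}, with $\delta_0=\emp$, and add partitions componentwise. Call two strict partitions \emph{linked} if they have the same $3$-bar-core and their $3$-bar-quotients (see \S\ref{sec:quotients}) are
\[
(\delta_a+\delta_b,\ \delta_c)\qquad\text{and}\qquad(\delta_a+\delta_c,\ \delta_b)
\]
for some $a,b,c\ge0$ with $b\ne c$. Write $d(\la)$ for the number of parts of $\la$ divisible by $3$. Put $\eps(\la)=0$ or $1$ according as $\la$ is \emph{even} or \emph{odd}, meaning that it is the cycle type of an even or an odd permutation.

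\begin{theorem}\label{thm:spinS}
Let $\chi$ and $\psi$ be distinct irreducible spin characters of $\tS_n$, labelled by $\la$ and $\mu$. They are proportional on $3'$-classes if and only if either they are $3$-twins, or $\la$ and $\mu$ are linked and each of $\la,\mu$ is even or has a part divisible by $3$. In the second case
\[
\chi=2^{(d(\la)-\eps(\la)-d(\mu)+\eps(\mu))/2}\,\psi\qquad\text{on $3'$-classes}.
\]
The constant is $1$ exactly when $d(\la)=d(\mu)$, or when $|d(\la)-d(\mu)|=1$ and the partition with the smaller value of $d$ is even.
\end{theorem}

\begin{theorem}\label{thm:spinA}
Let $\chi$ and $\psi$ be distinct irreducible spin characters of $\tA_n$, labelled by $\la$ and $\mu$. They are proportional on $3'$-classes if and only if either they are $3$-twins, or $\la$ and $\mu$ are linked and each of $\la,\mu$ is odd or has a part divisible by $3$. In the second case
\[
\chi=2^{(d(\la)+\eps(\la)-d(\mu)-\eps(\mu))/2}\,\psi\qquad\text{on $3'$-classes}.
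\]
The constant is $1$ exactly when $d(\la)=d(\mu)$, or when $|d(\la)-d(\mu)|=1$ and the partition with the smaller value of $d$ is odd.
\end{theorem}

Our last main theorem concerns general $l$. As in \cite{KOR}, a class is \emph{$l$-regular} if its cycle type has no part divisible by $l$. If $l$ is a prime power (odd, in the case of a double cover), the $l$-regular classes are exactly the $l'$-classes.

\begin{theorem}\label{thm:indep}
Let $l\ge2$.
\begin{enumerate}[(i)]
\item Any set of at most $l-1$ irreducible characters of $S_n$ is linearly independent on $l$-regular classes.
\item Let $l$ be odd. Any set of at most $(l-1)/2$ irreducible characters of $A_n$, or irreducible spin characters of $\tS_n$ or of $\tA_n$, which contains no pair of $l$-twins is linearly independent on $l$-regular classes.
\end{enumerate}
For each such $l$ and each of the four families of groups, the bound cannot be increased.
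\end{theorem}

For odd prime powers $l\ge5$, the case of two characters in (ii) gives the three main theorems of \cite{McD}. The bound also accounts for the exceptional role of $3$, which is the only odd $l>1$ with $(l-1)/2<2$.

\begin{corollary}
Let $p$ be an odd prime.
\begin{enumerate}[(i)]
\item Any $p-1$ rows of the $p$-modular decomposition matrix of $S_n$ are linearly independent. So are any $(p-1)/2$ rows of that of $A_n$, $\tS_n$ or $\tA_n$, provided no two are labelled by $p$-twins.
\item The equal and the proportional pairs of rows in the $3$-modular decomposition matrices of $A_n$, $\tS_n$ and $\tA_n$ are exactly those given by Theorems~\ref{thm:A}--\ref{thm:spinA}.
\end{enumerate}
\end{corollary}

\begin{proof}
Irreducible Brauer characters are linearly independent, so the rows satisfy the same linear relations as the restrictions of the ordinary characters to $p'$-classes. In a double cover, multiplication by the central involution permutes the $p'$-elements, so every relation is the sum of a relation between spin characters and one between non-spin characters. Now apply the four theorems.
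\end{proof}

The proofs in \cite{Wil,McD} show that the $l'$-class sums generate a large subalgebra of the centre of the group algebra, and this breaks down for $A_n$ and the double covers when $l=3$. We instead translate relations between characters into polynomial identities between products of Schur functions and Schur $P$-functions, indexed by quotients of partitions. This translation is not new in substance: the linear relations between ``reduced'' Schur functions and $Q$-functions were described by Ariki, Nakajima and Yamada \cite{ANY,NY}; see also Leclerc and Leidwanger \cite{LL}. Our contribution is to determine the shortest of these identities, chiefly by unique factorisation.

We fix notation for characters in \S\ref{sec:background}, and derive the form of the translation that we need in \S\ref{sec:translation}. The polynomial problems are solved in \S\ref{sec:products}, and the main theorems follow in \S\ref{sec:proofs}. Examples are given in \S\ref{sec:examples}.

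\subsection{Remarks on other values of $l$}

If $l$ is not a prime power, an $l$-regular class need not be an $l'$-class. For instance, the two characters of $A_8$ labelled by $(3,3,2)$ differ only on cycle type $(5,3)$, so they agree on $15'$-classes without being $15$-twins. Theorem~\ref{thm:indep} still gives information about $l'$-classes when applied to a prime power $q$ dividing $l$ (odd, for part (ii)), since $q$-regular classes are then $l'$-classes. We do not claim that the resulting bounds are sharp.

We prove nothing new in characteristic $2$. It is curious, however, that sums of two staircases also govern the coincidences between spin and non-spin characters in that characteristic \cite[\S1.2]{FM}.

\section{Characters, spin characters and symmetric functions}\label{sec:background}

We refer to \cite{JK} for the characters of $S_n$ and $A_n$, to \cite[Theorem~8.7]{HH} for spin characters, and to \cite[Chapter~I and \S III.8]{Mac} for symmetric functions. The conjugate of a partition $\la$ is $\la'$, and its number of nonzero parts is $\len(\la)$.

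\subsection{Symmetric and alternating groups}

Let $\Lambda=\C[p_1,p_2,\dots]$ be the ring of symmetric functions, where the $p_k$ are the power sums. The irreducible characters $\chi^\la$ of $S_n$ are related to the Schur functions by
\begin{equation}\label{eq:frobenius}
s_\la=\sum_{\rho} z_\rho^{-1}\chi^\la(\rho)\,p_\rho ,
\end{equation}
where $z_\rho$ is the centraliser order of cycle type $\rho$. If $\la\ne\la'$ then $\chi^\la\res_{A_n}=\chi^{\la'}\res_{A_n}$ is irreducible, and we regard $\la$ and $\la'$ as the same label. If $\la=\la'$ then $\chi^\la\res_{A_n}$ is the sum of two conjugate irreducible characters, both labelled by $\la$.

\subsection{Double covers}

Let $\tS_n$ be either double cover of $S_n$, with central involution $z$, and let $\tA_n$ be the preimage of $A_n$. A character is \emph{spin} if $z$ acts as $-1$. The cycle type of an element is that of its image in $S_n$.

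Irreducible spin characters are labelled by strict partitions. An even $\la$ labels one character $\spn\la$ of $\tS_n$, whose restriction to $\tA_n$ is the sum of two conjugate irreducible characters. An odd $\la$ labels two associate characters $\spn\la$ and $\spn\la^{\mathsf a}$ of $\tS_n$, with the same irreducible restriction to $\tA_n$. Put
\[
\zeta^\la=\spn\la\quad(\la\text{ even}),\qquad
\zeta^\la=\tfrac1{\sqrt2}\bigl(\spn\la+\spn\la^{\mathsf a}\bigr)\quad(\la\text{ odd}).
\]
This function vanishes except on cycle types with all parts odd.

Let $\Gamma=\C[p_1,p_3,p_5,\dots]\subseteq\Lambda$. It has a basis of Schur $P$-functions $P_\la$, for $\la$ strict, and we set $\widehat P_\la=2^{\len(\la)/2}P_\la$. With the standard choice of an element of each cycle type, Schur's formula reads
\begin{equation}\label{eq:schur}
\widehat P_\la=\sum_{\rho\text{ with odd parts}}2^{\len(\rho)/2}z_\rho^{-1}\zeta^\la(\rho)\,p_\rho .
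\end{equation}

\subsection{Characters sharing a label}

Consider the irreducible characters of $A_n$, or the irreducible spin characters of $\tS_n$ or $\tA_n$. Let $\avg_\la$ be the average of the one or two characters labelled by $\la$. For $A_n$ it is $\chi^\la\res_{A_n}$, halved if $\la=\la'$. For the double covers,
\begin{equation}\label{eq:averages}
\avg_\la=2^{-\eps(\la)/2}\zeta^\la\ \text{ on }\tS_n,\qquad
\avg_\la=2^{\eps(\la)/2-1}\zeta^\la\res_{\tA_n}\ \text{ on }\tA_n .
\end{equation}
If $\la$ labels two characters, they are $\avg_\la\pm\Delta_\la$, where $\Delta_\la$ is nonzero and is supported on the single cycle type described in the introduction. Different labels give different cycle types. Call such a pair \emph{separated} if it is not a pair of $l$-twins.

\begin{lemma}\label{lem:pairs}
In each of the three settings, the following hold on $l$-regular classes.
\begin{enumerate}[(i)]
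\item If a set of irreducible characters containing no pair of $l$-twins is linearly dependent, then so are the averages $\avg_\la$ of the labels occurring in it.
\item Two distinct characters with the same label are proportional if and only if they are $l$-twins.
\item Characters $\chi,\psi$ with different labels $\la,\mu$ satisfy $\chi=c\psi$ if and only if $\avg_\la=c\avg_\mu$ and neither $\chi$ nor $\psi$ belongs to a separated pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the involution on class functions given by conjugation by an odd element (for $A_n$ and $\tA_n$) or by multiplication by the sign character (for $\tS_n$). It fixes each $\avg_\la$, negates each $\Delta_\la$, and preserves the property of vanishing on $l$-regular classes. The $\Delta_\la$ have disjoint supports. Hence $\sum a_\la\avg_\la+\sum b_\la\Delta_\la$ vanishes on $l$-regular classes if and only if $\sum a_\la\avg_\la$ does and $b_\la=0$ for every separated pair. This gives (ii) and (iii).

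For (i), let the two characters labelled by $\la$ have coefficients $c_+$ and $c_-$ in a relation. If they are separated then $c_+=c_-$, and if they are twins then $c_+c_-=0$ by hypothesis. In both cases $a_\la=c_++c_-$ is zero only if $c_+=c_-=0$.
\end{proof}

\section{Character values and quotients of partitions}\label{sec:translation}

In this section we give a criterion for a linear combination of characters to vanish on $l$-regular classes (Proposition~\ref{prop:criterion}). The ideas go back to \cite{ANY,NY,LL}. We include a proof because the signs and the powers of $2$ matter later.

\subsection{Cores and quotients}\label{sec:quotients}

For a finite set $J\subset\Z$, the symmetric difference of $J$ and $\Z_{<0}$ equals $\{\la_t-t+c\mid t\ge1\}$ for a unique integer $c$ and partition $\la$. We call these the \emph{charge} and \emph{shape} of $J$. Every charge and shape arise from exactly one set. Let $J(\la)$ be the set with charge $0$ and shape $\la$. In this language the usual abacus constructions \cite{JK,Ols} are as follows.

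The \emph{$l$-quotient} of $\la$ is $(\la^{(0)},\dots,\la^{(l-1)})$, where $\la^{(i)}$ is the shape of $\{a\mid i+la\in J(\la)\}$. The charges of these $l$ sets determine, and are determined by, the \emph{$l$-core} of $\la$. Adding a rim $l$-hook to $\la$ amounts to adding a node to one component of its quotient. Conjugating $\la$ conjugates the core, conjugates each component of the quotient, and reverses the order of the components.

Now let $l=2m+1$ and let $\la$ be strict. The \emph{$l$-bar-quotient} of $\la$ is $(\la^{[0]},\dots,\la^{[m]})$. Here $\la^{[0]}$ is the strict partition formed by dividing by $l$ those parts of $\la$ which are multiples of $l$. For $1\le i\le m$, the partition $\la^{[i]}$ is the shape of
\[
\{a\in\Z\mid |i+la|\text{ is a part of }\la\}.
\]
The charges of these $m$ sets determine, and are determined by, the \emph{$l$-bar-core} of $\la$. For $l=3$ the charge is the number of parts congruent to $1$ minus the number congruent to $2$ modulo $3$.

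\subsection{Multiplication by a power sum}

We restate the rules of Murnaghan--Nakayama and Morris using exterior algebras. Derivations here obey the ordinary Leibniz rule.

Let $\mathcal F$ be the exterior algebra on generators $w_j$, for $j\in\Z$. For $k\ge1$, let $T_k$ be the sum of the derivation
\[
w_j\mapsto w_{j+k}\ \ (j\ge0),\qquad w_j\mapsto -w_{j-k}\ \ (j<0)
\]
and multiplication by $\sum_{j=-k}^{-1}w_{j+k}w_j$.

\begin{lemma}\label{lem:MN}
There is a linear isomorphism $\mathcal F\to\bigoplus_{c\in\Z}\Lambda$ under which $T_k$ becomes multiplication by $p_k$, and which sends $\prod_{j\in J}w_j$ to $\pm s_\la$ in the summand $c$, where $J$ has charge $c$ and shape $\la$.
\end{lemma}

\begin{proof}
The boson--fermion correspondence \cite[Lectures~5 and~6]{KR} identifies $s_\la$ in the summand $c$ with the semi-infinite wedge $v_{\la_1-1+c}\wedge v_{\la_2-2+c}\wedge\cdots$. It identifies $p_k$ with $\sum_j\xi_{j+k}\xi_j^*$, where $\xi_j$ and $\xi_j^*$ insert and contract $v_j$. Let $w_j$ act as $\xi_j$ for $j\ge0$ and as $\xi_j^*$ for $j<0$. These operators anticommute, and applying them to $v=v_{-1}\wedge v_{-2}\wedge\cdots$ gives the isomorphism. The formula for $T_k$ expresses the identities
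\[
[p_k,\xi_j]=\xi_{j+k},\qquad [p_k,\xi_j^*]=-\xi^*_{j-k},\qquad p_kv=\sum_{j=-k}^{-1}\xi_{j+k}\xi_j^*v.\qedhere
\]
\end{proof}

Let $\mathcal E$ be the exterior algebra on $e_1,e_2,\dots$. Identify it with $\Gamma$ as a vector space, so that $e_{\la_1}\cdots e_{\la_t}$ corresponds to $\widehat P_\la$. Let $D_k$ be the derivation $e_j\mapsto e_{j+k}$.

\begin{lemma}\label{lem:morris}
For odd $k$, multiplication by $p_k$ on $\Gamma$ corresponds to
\[
u\longmapsto D_k(u)+\tfrac1{\sqrt2}\,u\,e_k+u\sum_{0<j<k/2}(-1)^je_{k-j}e_j .
\]
\end{lemma}

\begin{proof}
This is Morris's rule \cite[\S III.8, Example~11]{Mac}. To obtain it in this form, define operators $\phi_j$ on $\Gamma$ by
\[
\sum_{j}\phi_jx^j=\frac1{\sqrt2}\exp\Bigl(\sum_{r\text{ odd}}\frac{2p_rx^r}{r}\Bigr)\exp\Bigl(-\sum_{r\text{ odd}}x^{-r}\frac{\partial}{\partial p_r}\Bigr).
\]
The $\phi_j$ with $j>0$ anticommute, and $\phi_{\la_1}\cdots\phi_{\la_t}(1)=\widehat P_\la$ \cite{Jin}. The definition gives $[p_k,\phi_j]=\phi_{j+k}$. Now commute $p_k$ to the right and use the expansion $p_k=P_{(k)}+2\sum_{0<j<k/2}(-1)^jP_{(k-j,j)}$.
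\end{proof}

The last summand in Lemma~\ref{lem:morris} depends only on the unordered pair $\{j,k-j\}$, since $k$ is odd.

\subsection{Vanishing on $l$-regular classes}

In a tensor product of copies of $\Lambda$ and $\Gamma$, write $f(X_i)$ for the copy of $f$ in the factor numbered $i$.

\begin{proposition}\label{prop:criterion}
\leavevmode
\begin{enumerate}[(i)]
\item Let $l\ge2$. There are signs $\eta_\la$, with $\eta_{\la'}=\eta_\la$ if $l$ is odd, having the following property. A function $\sum c_\la\chi^\la$ vanishes on $l$-regular classes if and only if, for each $l$-core $\kappa$, the element
\[
\sum_{\la\text{ with core }\kappa}c_\la\eta_\la\prod_{i=0}^{l-1}s_{\la^{(i)}}(X_i)\ \in\ \Lambda^{\otimes l}
\]
lies in the ideal generated by the $p_k(X_0)+\dots+p_k(X_{l-1})$ for $k\ge1$.
\item Let $l=2m+1\ge3$. There are signs $\theta_\la$ having the following property. A function $\sum c_\la\zeta^\la$ vanishes on $l$-regular classes if and only if, for each $l$-bar-core $\kappa$, the element
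\[
\sum_{\la\text{ with bar-core }\kappa}c_\la\theta_\la\,\widehat P_{\la^{[0]}}(X_0)\prod_{i=1}^{m}s_{\la^{[i]}}(X_i)\ \in\ \Gamma\otimes\Lambda^{\otimes m}
\]
lies in the ideal generated by the $p_k(X_0)+\dots+p_k(X_m)$ for odd $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:frobenius}, the function vanishes on $l$-regular classes if and only if $\sum c_\la s_\la\in\sum_kp_{lk}\Lambda$. For $0\le i<l$, the generators $w_{i+la}$ generate a copy of $\mathcal F$, via $w_{i+la}\mapsto w_a$. Multiplication gives a linear isomorphism $\mathcal F^{\otimes l}\to\mathcal F$. Elements of even degree are central, so under this isomorphism $T_{lk}$ is the sum of the operators $T_k$ on the $l$ factors.

Restricting to charge $0$ and applying Lemma~\ref{lem:MN}, we obtain a linear isomorphism
\[
\Lambda\to\bigoplus_\kappa\Lambda^{\otimes l},\qquad s_\la\mapsto\eta_\la\prod_is_{\la^{(i)}}(X_i),
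\]
with the image of $s_\la$ lying in the summand indexed by the core of $\la$. It turns multiplication by $p_{lk}$ into multiplication by $\sum_ip_k(X_i)$, which proves the criterion.

Rescale the summands so that $\eta_\kappa=1$ for every core. Suppose $\la$ is obtained from $\nu$ by adding a rim $l$-hook of leg length $h$. Comparing the Murnaghan--Nakayama rule for $p_ls_\nu$ with the Pieri rule for $\sum_ip_1(X_i)$ gives $\eta_\la=(-1)^h\eta_\nu$. The conjugate hook has leg length $l-1-h$, so for odd $l$ induction gives $\eta_{\la'}=\eta_\la$.

(ii) By \eqref{eq:schur}, the function vanishes on $l$-regular classes if and only if $\sum c_\la\widehat P_\la\in\sum_{k\text{ odd}}p_{lk}\Gamma$. Let $\mathcal E_i$ be generated by the $e_j$ with $j\equiv\pm i\pmod l$, and identify $\mathcal E_1\otimes\dots\otimes\mathcal E_m\otimes\mathcal E_0$ with $\mathcal E$ by multiplication. As $\mathcal E_0$ is placed last, the operator of Lemma~\ref{lem:morris} for $p_{lk}$ is a sum of operators acting on the separate factors.

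Identify $\mathcal E_0$ with $\mathcal E$ by $e_{la}\mapsto e_a$. Since $l$ is odd, the operator on $\mathcal E_0$ is that for $p_k$. For $i\ge1$, identify $\mathcal E_i$ with $\mathcal F$ by setting
\[
w_a=e_{i+la}\ \ (a\ge0),\qquad w_a=(-1)^{i+la}e_{-(i+la)}\ \ (a<0).
\]
Then $D_{lk}w_a=w_{a+k}$ for $a\ge0$, and $D_{lk}w_a=-w_{a-k}$ for $a<0$ because $lk$ is odd. The terms $(-1)^je_{lk-j}e_j$ lying in $\mathcal E_i$ are obtained by taking $j=-(i+la)$ with $-k\le a\le-1$, and they equal $w_{a+k}w_a$. So the operator on $\mathcal E_i$ is $T_k$. We conclude by Lemma~\ref{lem:MN}, as in (i).
\end{proof}

\section{Products of Schur functions}\label{sec:products}

\subsection{Sums of products}

The following lemma underlies Theorem~\ref{thm:indep}. Its proof is a version of the substitution method for bounding tensor rank (see \cite{BCS}).

\begin{lemma}\label{lem:rank}
Let $V$ be a finite-dimensional complex vector space, let $v\in V$, and let $r\ge1$. Suppose that
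\[
T=\sum_{t=1}^Nf_{t,1}(x_1)\cdots f_{t,r}(x_r)
\]
is a nonzero polynomial function on $V^r$, where the $f_{t,i}$ are polynomials on $V$. If $T$ vanishes wherever $x_1+\dots+x_r=v$, then $N\ge r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Let $r\ge2$, take $N$ minimal, and write $T=\sum_tg_t(x_1,\dots,x_{r-1})f_t(x_r)$, where $f_t=f_{t,r}$. By minimality the $f_t$ are nonzero. Also the $g_t$ are linearly independent, since otherwise one of them could be eliminated.

The affine subspace $x_1+\dots+x_r=v$ is irreducible, and no nonzero polynomial in $x_r$ vanishes identically on it. We may therefore divide $T$ by the greatest common divisor of the $f_t$, and assume that they have no common factor.

If every $f_t$ were constant, then $T$ would not depend on $x_r$, and the hypothesis would give $T=0$. So we may assume that $f_1$ has an irreducible factor. This factor fails to divide some $f_t$, so by the Nullstellensatz there is $a\in V$ with $f_1(a)=0$ and $f_t(a)\ne0$. Then $T(x_1,\dots,x_{r-1},a)$ is nonzero, is a sum of at most $N-1$ products, and vanishes wherever $x_1+\dots+x_{r-1}=v-a$. By induction $N-1\ge r-1$.
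\end{proof}

\subsection{Factorisation of Schur functions}

The next fact is classical, and goes back to Farahat \cite{Far}. We give a short proof over $\C$.

\begin{lemma}\label{lem:irred}
If $\la\ne\emp$, then $s_\la$ is irreducible in $\Lambda$.
\end{lemma}

\begin{proof}
Regard $\Lambda$ as the polynomial ring in the complete symmetric functions $h_k$, and use induction on $t=\len(\la)$. The case $t=1$ is clear. For $t\ge2$, we have $s_\la=\det(h_{\la_i-i+j})$. The variable $h_{\la_1+t-1}$ occurs only in the top right entry, and its cofactor is $\pm s_\mu$, where $\mu=(\la_2-1,\dots,\la_t-1)$.

In a proper factorisation of $s_\la$, one factor is free of this variable and so divides $s_\mu$. Thus $\mu\ne\emp$, and by induction $s_\mu$ is irreducible and divides $s_\la$. The Desnanot--Jacobi identity for the determinant gives
\[
s_\la\,s_{(\la_2,\dots,\la_{t-1})}=s_{(\la_2,\dots,\la_t)}\,s_{(\la_1,\dots,\la_{t-1})}-s_\mu\,s_{(\la_1+1,\dots,\la_{t-1}+1)} .
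\]
So $s_\mu$ divides $s_{(\la_2,\dots,\la_t)}$ or $s_{(\la_1,\dots,\la_{t-1})}$. This is impossible, as both are irreducible by induction and have degree greater than $|\mu|$.
\end{proof}

\subsection{The equation for the alternating group}

Work in $\Lambda\otimes\Lambda$, writing $f(X)=f\otimes1$ and $f(Z)=1\otimes f$. Let $f(X+Z)$ be the image of $f$ under the homomorphism $p_k\mapsto p_k(X)+p_k(Z)$. For a triple of partitions $\mathbf t=(\alpha,\beta,\gamma)$, put $\mathbf t^*=(\gamma',\beta',\alpha')$ and
\[
F(\mathbf t)=s_\alpha(X)\,s_\beta(X+Z)\,s_\gamma(Z),\qquad H(\mathbf t)=F(\mathbf t)+F(\mathbf t^*).
\]

\begin{proposition}\label{prop:H}
Let $\mathbf t,\mathbf u$ be triples with $\mathbf u\notin\{\mathbf t,\mathbf t^*\}$. Then $H(\mathbf t)$ and $H(\mathbf u)$ are proportional if and only if, up to interchanging the triples and applying $*$ to either,
\[
\mathbf t=((1),(r^r),\emp),\qquad\mathbf u=(\emp,\sigma,\emp),
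\]
where $r\ge0$ and $\sigma$ is obtained by adding a node to the square $(r^r)$. In this case $H(\mathbf u)=H(\mathbf t)$ if $r\ge1$, and $H(\mathbf u)=2H(\mathbf t)$ if $r=0$.
\end{proposition}

\begin{proof}
For the stated triples, $H(\mathbf t)=(p_1s_{(r^r)})(X+Z)$ and $H(\mathbf u)=(s_\sigma+s_{\sigma'})(X+Z)$. The Pieri rule gives the asserted equalities.

For the converse, let $\partial=\partial/\partial p_1$. Let $\ev\colon\Lambda\to\C$ be the homomorphism sending $p_1$ to $1$ and the other $p_k$ to $0$. Then $\ev(s_\alpha)>0$ and $\ev(\partial s_\alpha)=|\alpha|\ev(s_\alpha)$. Grade $\Lambda\otimes\Lambda$ by degree in the second factor. We have
\begin{equation}\label{eq:expansion}
F(\alpha,\beta,\gamma)=s_\alpha s_\beta\otimes s_\gamma+s_\alpha\,\partial s_\beta\otimes p_1s_\gamma+(\text{terms of degree at least }|\gamma|+2),
\end{equation}
and the component of highest degree is $s_\alpha\otimes s_\beta s_\gamma$.

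Suppose $H(\mathbf t)=cH(\mathbf u)$, where $\mathbf t=(\alpha,\beta,\gamma)$ and $\mathbf u=(\rho,\sigma,\tau)$. Applying $*$ if necessary, assume $|\gamma|\le|\alpha|$ and $|\tau|\le|\rho|$. The lowest component of $H(\mathbf t)$ has degree $|\gamma|$, and equals
\[
\begin{cases}
s_\alpha s_\beta\otimes s_\gamma&\text{if }|\alpha|>|\gamma|,\\
s_\alpha s_\beta\otimes s_\gamma+s_{\gamma'}s_{\beta'}\otimes s_{\alpha'}&\text{if }|\alpha|=|\gamma|.
\end{cases}
\]
Applying $\ev\otimes\ev$ shows that these terms cannot cancel. The same holds for $\mathbf u$, so $|\gamma|=|\tau|$; call this number $g$. Up to interchanging the triples there are three cases.

\proofpart{Case 1: $|\alpha|=|\rho|=g$.}
Comparing the second tensor factors in the lowest components gives $\{\gamma,\alpha'\}=\{\tau,\rho'\}$. Replacing $\mathbf u$ by $\mathbf u^*$ if necessary, we have $\tau=\gamma$ and $\rho=\alpha$. If $\gamma\ne\alpha'$, then $s_\beta=cs_\sigma$, so $\mathbf u=\mathbf t$. If $\gamma=\alpha'$, then $s_\beta+s_{\beta'}=c(s_\sigma+s_{\sigma'})$, so $\mathbf u\in\{\mathbf t,\mathbf t^*\}$. Both conclusions are excluded.

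\proofpart{Case 2: $|\alpha|>g$ and $|\rho|>g$.}
The lowest components give $\tau=\gamma$ and $s_\alpha s_\beta=cs_\rho s_\sigma$. Since $\mathbf u\ne\mathbf t$, Lemma~\ref{lem:irred} forces $c=1$ and $(\rho,\sigma)=(\beta,\alpha)$, with $\alpha\ne\beta$. By symmetry assume $g<|\alpha|\le|\beta|$. Our equation is now
\[
F(\alpha,\beta,\gamma)-F(\beta,\alpha,\gamma)=F(\gamma',\alpha',\beta')-F(\gamma',\beta',\alpha').
\]
By \eqref{eq:expansion}, its component of degree $g+1$ is
\begin{equation}\label{eq:wronskian}
(s_\alpha\,\partial s_\beta-s_\beta\,\partial s_\alpha)\otimes p_1s_\gamma
=\iota_\beta\,s_{\gamma'}s_{\alpha'}\otimes s_{\beta'}-\iota_\alpha\,s_{\gamma'}s_{\beta'}\otimes s_{\alpha'},
\end{equation}
where $\iota_\nu$ is $1$ if $|\nu|=g+1$ and $0$ otherwise. Each possibility for the sizes gives a contradiction.
\begin{itemize}
\item If $|\alpha|<|\beta|$, then $\iota_\beta=0$. Applying $\ev\otimes\ev$ to \eqref{eq:wronskian} makes the left side positive and the right side at most $0$.
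\item If $|\alpha|=|\beta|=g+1$, then the right side has tensor rank $2$ because $\alpha\ne\beta$. The left side has rank at most $1$.
\item If $|\alpha|=|\beta|>g+1$, then the right side is zero, so $s_\beta/s_\alpha$ is independent of $p_1$. As polynomials in $p_1$, both $s_\alpha$ and $s_\beta$ have degree $|\alpha|$ and constant leading coefficient. So $s_\beta/s_\alpha$ is constant, contrary to $\alpha\ne\beta$.
\end{itemize}

\proofpart{Case 3: $|\alpha|>g$ and $|\rho|=g$.}
The lowest components give $\tau=\rho'=\gamma$. Thus $s_{\gamma'}(X)$ divides both $H(\mathbf u)$ and $F(\mathbf t^*)$. It therefore divides $F(\mathbf t)$, and so also its highest component $s_\alpha\otimes s_\beta s_\gamma$. Hence $s_{\gamma'}$ divides $s_\alpha$, and Lemma~\ref{lem:irred} gives $\gamma=\emp$. The equation becomes
\[
s_\alpha(X)\,s_\beta(X+Z)+s_{\beta'}(X+Z)\,s_{\alpha'}(Z)=c\,(s_\sigma+s_{\sigma'})(X+Z).
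\]
The derivation $\partial\otimes1-1\otimes\partial$ kills every $f(X+Z)$. Applying it gives
\[
(\partial s_\alpha)(X)\,s_\beta(X+Z)=s_{\beta'}(X+Z)\,(\partial s_{\alpha'})(Z).
\]
The lowest components of the two sides have degrees $0$ and $|\alpha|-1$. So $\alpha=(1)$, and then $\beta=\beta'$. We are left with $p_1s_\beta=c(s_\sigma+s_{\sigma'})$. By the Pieri rule, $\beta$ has at most two addable nodes, and $\sigma$ is obtained by adding one of them. Being self-conjugate, $\beta$ is a square, possibly empty.
\end{proof}

\subsection{The equation for the double covers}

We use three standard facts about $P$-functions.
\begin{enumerate}[(P1)]
\item $P_\la$ is the monomial symmetric function $m_\la$ plus a combination of $m_\mu$ with $\mu$ strictly dominated by $\la$ \cite[Chapter~III]{Mac}. In particular its lexicographically leading term is $x^\la$, as is that of $s_\la$.
\item A product of $P$-functions is a nonnegative combination of $P$-functions \cite{Ste}.
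\item If $|\la|=n$, the coefficient of $p_1^n$ in $P_\la$ is a positive number $a_\la$, and the coefficient of $p_3p_1^{n-3}$ is $a_\la K(\la)/12$, where
\[
K(\la)=\sum_i\la_i^3-3n^2+2n .
\]
\end{enumerate}
Given \eqref{eq:schur}, statement (P3) is the known formula for the spin character ratio on a $3$-cycle; see \cite[Proposition~3.2(iii) and Example~3.3]{Mat}. For $n<3$ we interpret the second coefficient as $0$, and indeed $K(\la)=0$.

Let $f\in\Gamma$ be homogeneous of degree $n$, with nonzero coefficient of $p_1^n$. Define $R(f)$ to be $12$ times the ratio of its coefficients of $p_3p_1^{n-3}$ and $p_1^n$. Then
\begin{equation}\label{eq:additive}
R(fg)=R(f)+R(g),\qquad R(P_\la)=K(\la).
\end{equation}

\begin{lemma}\label{lem:monotone}
Let $\nu$ be a strict partition, and for $b\ge0$ put
\[
E_\nu(b)=K(\nu+\delta_b)-K(\nu)-K(\delta_b).
\]
If $\nu$ is a staircase then $E_\nu$ is identically zero. Otherwise $E_\nu$ is strictly increasing.
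\end{lemma}

\begin{proof}
Expanding the cubes and squares gives
\[
\tfrac13E_\nu(b)=\sum_{i\le b}\nu_i(b+1-i)(\nu_i+b+1-i)-|\nu|\,b(b+1).
\]
Hence $E_\nu(0)=0$, and for $b\ge1$,
\begin{align*}
\tfrac13\bigl(E_\nu(b)-E_\nu(b-1)\bigr)
&=\sum_{i\le b}\bigl(\nu_i(\nu_i-1)+2(b+1-i)\nu_i\bigr)-2b|\nu|\\
&=2\sum_{i=1}^b\Bigl(\binom{\nu_i}{2}-\sum_{j>i}\nu_j\Bigr).
\end{align*}
The parts after $\nu_i$ are distinct and smaller than $\nu_i$, so each bracket in the last sum is nonnegative. The bracket for $i=1$ is zero only if $\nu$ is a staircase, and in that case all the brackets are zero.
\end{proof}

Both parts of the next lemma are known; for products of staircase $P$-functions, see Bessenrodt's classification of multiplicity-free products \cite{Bes}. We include proofs, as they are short.

\begin{lemma}\label{lem:staircase}
\leavevmode
\begin{enumerate}[(i)]
\item $s_\beta\in\Gamma$ if and only if $\beta$ is a staircase, and $s_{\delta_a}=P_{\delta_a}$.
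\item $P_{\delta_a}P_{\delta_b}=P_{\delta_a+\delta_b}$ for all $a,b\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Murnaghan--Nakayama rule, $\partial s_\beta/\partial p_k=0$ if and only if $\beta$ has no hook of length $k$. The partitions without even hook lengths are the staircases. As $\delta_a$ is the lexicographically least strict partition of its size, (P1) shows that $P_{\delta_a}$ is the only homogeneous element of $\Gamma$ with leading term $x^{\delta_a}$.

(ii) Put $\pi=\delta_a+\delta_b$. By (P1) and (P2), we have $P_{\delta_a}P_{\delta_b}=\sum c_\la P_\la$, summed over strict $\la$ dominated by $\pi$, with $c_\la\ge0$ and $c_\pi=1$. By \eqref{eq:additive} and Lemma~\ref{lem:monotone}, the value of $R$ on the left side is $K(\pi)$. Its value on the right side is the average of the $K(\la)$ with weights $c_\la a_\la$. Strict convexity of the cube on $[0,\infty)$ gives $K(\la)<K(\pi)$ whenever $\pi$ strictly dominates $\la$. So $c_\la=0$ for $\la\ne\pi$.
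\end{proof}

\begin{proposition}\label{prop:Ps}
Let $\alpha,\rho$ be strict partitions and $\beta,\tau$ partitions, with $(\alpha,\beta)\ne(\rho,\tau)$. Then $P_\alpha s_\beta$ and $P_\rho s_\tau$ are proportional if and only if
\[
(\alpha,\beta)=(\delta_a+\delta_b,\delta_c),\qquad(\rho,\tau)=(\delta_a+\delta_c,\delta_b)
\]
for some $a,b,c\ge0$ with $b\ne c$. In this case both are equal to $s_{\delta_a}s_{\delta_b}s_{\delta_c}$.
\end{proposition}

\begin{proof}
Sufficiency and the last statement follow from Lemma~\ref{lem:staircase}. Conversely, suppose the products are proportional. Their leading coefficients are $1$, so they are equal. If $\beta=\tau$ then $\alpha=\rho$, so we must have $\beta\ne\tau$. By Lemma~\ref{lem:irred}, $s_\beta$ and $s_\tau$ are coprime. Hence there is a homogeneous $f\in\Lambda$ with
\[
P_\alpha=f\,s_\tau,\qquad P_\rho=f\,s_\beta .
\]
A factor of a nonzero element of $\Gamma$ has degree $0$ in each even power sum, and so lies in $\Gamma$. Thus $f,s_\tau,s_\beta\in\Gamma$. By Lemma~\ref{lem:staircase}(i), $\tau=\delta_b$ and $\beta=\delta_c$ for some $b\ne c$, and
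\[
P_\alpha=fP_{\delta_b},\qquad P_\rho=fP_{\delta_c}.
\]

Since $f$ is a combination of $P$-functions, its leading monomial is $x^\nu$ for a \emph{strict} partition $\nu$. Comparing leading monomials gives $\alpha=\nu+\delta_b$ and $\rho=\nu+\delta_c$. As $f$ divides $P_\alpha$, the number $R(f)$ is defined, and \eqref{eq:additive} gives
\[
K(\nu+\delta_b)-K(\delta_b)=R(f)=K(\nu+\delta_c)-K(\delta_c).
\]
So $E_\nu(b)=E_\nu(c)$, and Lemma~\ref{lem:monotone} shows that $\nu$ is a staircase $\delta_a$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We begin with linear independence, since it is used in the proof of Theorem~\ref{thm:A}.

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Suppose a combination of $N\ge1$ distinct irreducible characters of $S_n$, with nonzero coefficients, vanishes on $l$-regular classes. Apply Proposition~\ref{prop:criterion}(i) to a core that occurs. We obtain a nonzero element $T\in\Lambda^{\otimes l}$ which is a sum of at most $N$ products. View $T$ as a polynomial function on $V^l$, where $V$ has coordinates $p_1,\dots,p_n$. It vanishes wherever the $l$ arguments sum to zero, so $N\ge l$ by Lemma~\ref{lem:rank}. This proves (i).

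Now let $l=2m+1$. By Lemma~\ref{lem:pairs}(i), it suffices to show that the averages $\avg_\la$ for at most $m$ distinct labels are independent on $l$-regular classes.

For $A_n$, a nontrivial relation between these averages gives a nontrivial relation between the corresponding functions $\chi^\la+\chi^{\la'}$ on $S_n$, because those functions vanish on odd permutations. This involves at most $2m=l-1$ irreducible characters, contrary to (i).

For either double cover, it gives a nontrivial relation between at most $m$ of the $\zeta^\la$. Proposition~\ref{prop:criterion}(ii) yields a nonzero $T\in\Gamma\otimes\Lambda^{\otimes m}$ which is a sum of at most $m$ products. Give the even power sums in $X_1,\dots,X_m$ numerical values for which $T$ remains nonzero. We obtain a polynomial function on $V^{m+1}$, where $V$ now has as coordinates the $p_k$ with $k\le n$ odd. It vanishes wherever the arguments sum to zero, contrary to Lemma~\ref{lem:rank}. This proves (ii).

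It remains to prove sharpness. The function $\sum_{j=0}^{l-1}(-1)^j\chi^{(l-j,1^j)}$ corresponds to $p_l$, and so vanishes on $l$-regular classes of $S_l$. For $l=2m+1$, its restriction to $A_l$ is a relation between $m+1$ averages. The only self-conjugate label here is $(m+1,1^m)$, which labels twins. Choosing one character for each label therefore gives a dependent set of size $m+1$ with no pair of twins.

For the double covers, let $\kappa$ be an $l$-bar-core. By Proposition~\ref{prop:criterion}(ii), there is a relation between the $\zeta^\la$ for the $m+1$ partitions $\la$ whose bar-core is $\kappa$ and whose bar-quotient has one node. One of these has a part $l$. The other $m$ satisfy $\len(\la)\equiv\len(\kappa)\pmod2$, and so have parity opposite to that of $\kappa$. Take $\kappa=(2)$ for $\tS_{l+2}$ and $\kappa=\emp$ for $\tA_l$. Then none of the $m+1$ partitions labels a separated pair, and we again choose one character for each label.
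\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Characters with the same label are dealt with by Lemma~\ref{lem:pairs}(ii). For different labels we first find all $\la,\mu$, with $\mu\notin\{\la,\la'\}$, whose averages are proportional on $3'$-classes. This condition says that
\[
\chi^\la+\chi^{\la'}-c\,(\chi^\mu+\chi^{\mu'})
\]
vanishes on the $3'$-classes of $S_n$ for some $c$, which is necessarily positive.

Suppose this holds. By Proposition~\ref{prop:criterion}(i), the terms whose $3$-core is that of $\la$ already sum to zero on $3'$-classes. By Theorem~\ref{thm:indep}(i), these terms involve at least three distinct partitions among $\la,\la',\mu,\mu'$. They thus include a conjugate pair and at least one of $\mu,\mu'$. So all four partitions have the same, self-conjugate, $3$-core.

Conversely, assume that they have a common self-conjugate core. The quotient of $\Lambda^{\otimes3}$ by the ideal in Proposition~\ref{prop:criterion}(i) is identified with $\Lambda\otimes\Lambda$ by
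\[
p_k(X_0)\mapsto p_k(X),\qquad p_k(X_1)\mapsto-p_k(X+Z),\qquad p_k(X_2)\mapsto p_k(Z).
\]
Under this map $s_\beta(X_1)$ becomes $(-1)^{|\beta|}s_{\beta'}(X+Z)$. Put $\mathbf t_\la=(\la^{(0)},(\la^{(1)})',\la^{(2)})$, so that $\mathbf t_{\la'}=\mathbf t_\la^*$. Since $\eta_{\la'}=\eta_\la$, the function $\chi^\la+\chi^{\la'}$ corresponds to $\pm H(\mathbf t_\la)$. By Proposition~\ref{prop:H}, the averages are therefore proportional precisely when, up to conjugating and interchanging $\la$ and $\mu$, their quotients are
\[
((1),(r^r),\emp)\qquad\text{and}\qquad(\emp,\sigma,\emp),
\]
with $\sigma$ obtained by adding a node to $(r^r)$.

These are exactly the two labels obtained by adding a rim $3$-hook to the partition $\nu$ with the same core and with quotient $(\emp,(r^r),\emp)$. The partitions $\nu$ arising here are exactly those in (iii). Indeed, a self-conjugate partition has self-conjugate core and a quotient of the form $(\alpha,\beta,\alpha')$ with $\beta=\beta'$. It has at most one hook of length $3$ if and only if this quotient has at most one removable node, that is, if and only if $\alpha=\emp$ and $\beta$ is a square. By Lemma~\ref{lem:pairs}(iii), we have shown that (i) implies (iii).

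Finally, take such a pair $\la,\mu$. If $r\ge1$, neither is self-conjugate, and Proposition~\ref{prop:H} together with $c>0$ gives $\avg_\la=\avg_\mu$ on $3'$-classes. If $r=0$, then $\la\ne\la'$ and $\mu=\mu'$, and $\chi^\mu\res_{A_n}=2\chi^\la\res_{A_n}$ on $3'$-classes; so again $\avg_\la=\avg_\mu$ there. In this case the unique $3$-hook of $\mu$ lies on the diagonal by symmetry, so $\mu$ labels twins. Lemma~\ref{lem:pairs}(iii) now shows that (iii) implies (ii), which plainly implies (i).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:spinS} and~\ref{thm:spinA}]
The case of equal labels is Lemma~\ref{lem:pairs}(ii), so let $\la\ne\mu$. For $l=3$, the quotient of $\Gamma\otimes\Lambda$ by the ideal in Proposition~\ref{prop:criterion}(ii) is identified with $\Lambda$ by $p_k(X_0)\mapsto-p_k$ and $p_k(X_1)\mapsto p_k$. Under this map $P_\alpha(X_0)$ becomes $(-1)^{|\alpha|}P_\alpha$. As $\len(\la^{[0]})=d(\la)$, the function $\zeta^\la$ corresponds to
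\[
\pm\,2^{d(\la)/2}\,P_{\la^{[0]}}\,s_{\la^{[1]}}\ \ne\ 0 .
\]
Thus $\zeta^\la$ and $\zeta^\mu$ are proportional on $3'$-classes if and only if $\la$ and $\mu$ have the same bar-core and these two products are proportional. By Proposition~\ref{prop:Ps}, this means that $\la$ and $\mu$ are linked. Evaluation at the identity shows that the ratio is positive, so in this case
\[
\zeta^\la=2^{(d(\la)-d(\mu))/2}\,\zeta^\mu\qquad\text{on $3'$-classes}.
\]

The separated pairs are labelled by the partitions with no part divisible by $3$ which are odd (for $\tS_n$) or even (for $\tA_n$). The classifications and the constants now follow from \eqref{eq:averages} and Lemma~\ref{lem:pairs}(iii).

For the statements about equality, note that $\len(\la)-d(\la)$ has the same parity as the charge of the bar-core, while $\eps(\la)\equiv n-\len(\la)\pmod 2$. So for linked partitions
\[
\eps(\la)-\eps(\mu)\equiv d(\la)-d(\mu)\pmod2 .
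\]
The constant is $1$ when $d(\la)-d(\mu)=\eps(\la)-\eps(\mu)$ for $\tS_n$, and when $d(\la)-d(\mu)=\eps(\mu)-\eps(\la)$ for $\tA_n$. By the congruence, these are the stated conditions.
\end{proof}

\section{Examples of linked partitions}\label{sec:examples}

By Lemma~\ref{lem:irred}, the product $s_{\delta_a}s_{\delta_b}s_{\delta_c}$ determines the multiset $\{a,b,c\}$. A maximal set of mutually linked partitions is therefore specified by a $3$-bar-core and a multiset $\{a,b,c\}$ whose entries are not all equal. It has three members if $a,b,c$ are distinct, and two otherwise. The following table lists these sets for $n\le14$, omitting commas within partitions except in $(10,4)$.
\[
\begin{array}{c|cccc}
\text{bar-core}&\{0,0,1\}&\{0,1,1\}&\{0,0,2\}&\{0,1,2\}\\\hline
\emp&3,\ 21&6,\ 321&63,\ 54&93,\ 6321,\ 543\\
1&31,\ 4&61,\ 43&631,\ 721&931,\ 643,\ 7321\\
2&32,\ 5&62,\ 53&632,\ 821&932,\ 653,\ 8321\\
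41&431,\ 71&641,\ 731&6431,\ (10,4)&\\
52&532,\ 82&652,\ 832&&
\end{array}
\]

Applying Theorems~\ref{thm:spinS} and~\ref{thm:spinA} to the table recovers the lists in \cite[Proposition~6.3]{McD}. It also gives the small cases $\tA_3$ and $\tA_4$, not listed there, in each of which all three irreducible spin characters agree on $3'$-classes. The column $\{0,0,2\}$ contains the relation $\spn{6,3,2}=2\spn{8,2,1}$ noted in \cite[\S1.1]{FM}.

The first coincidence with $a,b,c$ all positive occurs for $n=15$ and the multiset $\{1,1,2\}$. The partitions $(6,5,4)$ and $(9,3,2,1)$ have empty bar-core, and bar-quotients $((2),(2,1))$ and $((3,1),(1))$. They have one and two parts divisible by $3$ respectively, and the first is even. So $\spn{6,5,4}$ and $\spn{9,3,2,1}$ agree on the $3'$-classes of $\tS_{15}$. Both have degree $81536$.

More generally, whenever $a\ge b>c\ge0$ and $a\ge1$, the bar-quotients $(\delta_a+\delta_b,\delta_c)$ and $(\delta_a+\delta_c,\delta_b)$ both have $d=a$. Every choice of bar-core then gives two rows with different labels which are equal, in the $3$-modular decomposition matrices of both $\tS_n$ and $\tA_n$.

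\end{document}
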